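# Sharp concentration limits for non-local convection–diffusion on complete Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Ignat, Manea and Moroianu showed that certain non-local convection–diffusion equations on hyperbolic space converge to local ones as the interaction range $\varepsilon$ tends to zero. Their convergence is weak or local, and has no rate. We prove global strong convergence on every complete Riemannian manifold, for measurable kernels and general monotone nonlinearities. With diffusion and a lower Ricci bound, the error is of order $\varepsilon$ for all $L^2$ data. Without diffusion, the limit is the entropy solution of a nonlinear conservation law, under a uniqueness condition that holds for all $BV_{\rm loc}$ drifts. For locally Lipschitz drifts and compactly supported bounded $BV$ data, the error is then of order $\sqrt\varepsilon$. Both rates are sharp.

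## 1. Introduction

### 1.1 The problem

Let $M$ be a complete connected Riemannian manifold without boundary, of dimension $N\ge2$, with volume measure $\mu$. Let $J,k:[0,\infty)\to[0,\infty]$ and $G:TM\to[0,\infty)$ be Borel functions. Assume that $G$ is invariant under the geodesic flow and that $G(x,v)\le k(|v|)$. For $0<\varepsilon\le1$ put

$$
\begin{aligned}
D_\varepsilon w(x)&=\varepsilon^{-2}\int_{T_xM}J(|v|)\,[w(\exp_x\varepsilon v)-w(x)]\,\rho(\varepsilon|v|)\,dv,\\
L_\varepsilon w(x)&=\varepsilon^{-1}\int_{T_xM}G(x,v)\,[w(\exp_x\varepsilon v)-w(x)]\,\rho(\varepsilon|v|)\,dv .
\end{aligned}
$$

The weight is either $\rho\equiv1$ or $\rho(r)=(\sinh r/r)^{N-1}$. Both are even power series with nonnegative coefficients, so

$$0\le\rho(\varepsilon r)-1\le\varepsilon^2(\rho(r)-1).\tag{1}$$

We study

$$\partial_tu^\varepsilon=D_\varepsilon u^\varepsilon+L_\varepsilon f(u^\varepsilon),\qquad u^\varepsilon(0)=u_0.\tag{2}$$

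On $\mathbb H^N$ with the second weight, the substitution $y=\exp_x\varepsilon v$ turns (2) into exactly the equation of [1]. The expected limit is

$$\partial_tu=A\Delta u-\operatorname{div}(f(u)X),\qquad u(0)=u_0,\tag{3}$$

where

$$A=\frac1{2N}\int_{\mathbb R^N}J(|v|)|v|^2\,dv,\qquad X(x)=-\int_{T_xM}G(x,v)\,v\,dv .$$

### 1.2 Known results

The best results I know for (2) with convection on a curved space are those of González, Ignat, Manea and Moroianu [1]. They take $M=\mathbb H^N$. They assume that $G$ is $C^1$ off the zero section, that $X\in C^1$, and that $k$ and $J$ have exponential moments. They prove:

* For $J=0$, $f(u)=u$ and $u_0\in L^2$, the solutions converge **weakly** in $L^2((0,T)\times\mathbb H^N)$ [1, Theorem 1.5].
* For $J$ continuous with $J(0)>0$, $f(u)=|u|^{q-1}u$ with $q\ge 1$, and $u_0\in L^1\cap L^\infty$, they converge weakly in that space and strongly in $L^2(0,T;L^2_{\rm loc})$ [1, Theorem 1.7]. Other monotone $f$ are allowed if $k\le cJ$ [1, §10.1].

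No rate is given there, and nonlinear $f$ with $J=0$ is not treated.

For convolution kernels on $\mathbb R^N$, the viscous limit is due to Ignat and Rossi [2]; see also [3]. One-dimensional inviscid models were studied by Du, Huang and LeFloch [4]. For even convolution kernels on $\mathbb R^N$, Abels, Hurm and Knopf [5] prove an $O(\varepsilon)$ consistency estimate on $W^{3,p}$. Linear problems on manifolds are treated in [6] and, for graph approximations, in [7].

### 1.3 Results

Set $j(r)=|\mathbb S^{N-1}|r^{N-1}J(r)$ and $\kappa(r)=|\mathbb S^{N-1}|r^{N-1}k(r)$. We always assume

$$\int_0^\infty\big[(1+r)\kappa+(1+r)^2j\big]\rho\,dr<\infty .$$

In particular, $X$ is bounded. For the rates we assume

$$\int_0^\infty(1+r)^3(\kappa+j)\,\rho\,dr<\infty.\tag{M}$$

The hypotheses of [1, Theorems 1.5 and 1.7] imply (M).

Throughout, $f$ is nondecreasing and $\ell$-Lipschitz, with $f(0)=0$. For bounded data this covers every nondecreasing locally Lipschitz $f$. Indeed, by the maximum principle (9) below, $f$ may be modified outside $[-\|u_0\|_\infty,\|u_0\|_\infty]$. Norms and inner products without a subscript are those of $L^2$.

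For the lower bounds, define on the unit tangent bundle $SM$

$$b(x,\theta)=\tfrac12|\mathbb S^{N-1}|\int_0^\infty G(x,r\theta)\,r^{N+1}dr .$$

Call $w\in L^2(M)$ *visible* if $b(x,\theta)w(x)$ is not invariant under the geodesic flow, as an element of $L^2(SM)$. On $\mathbb H^N$ and $\mathbb R^N$ the flow eventually moves each compact set off itself, so the only invariant $L^2$ function is $0$. On these spaces, $w$ is therefore visible unless it vanishes a.e. on $\{x:\int G(x,v)\,dv>0\}$.

**Theorem 1 (with diffusion).** *Let $A>0$, $u_0\in L^2(M)$ and $0<T<\infty$. Let $u$ be the weak solution of (3).*

**(a)** *On every complete $M$, $u^\varepsilon\to u$ in $C([0,T];L^2(M))$.*

**(b)** *If (M) holds and $\operatorname{Ric}\ge-K$ with $K\ge0$, then*

$$\|u^\varepsilon-u\|_{L^2((0,T)\times M)}+\sup_{0<t\le T}\sqrt t\,\|u^\varepsilon(t)-u(t)\|\le C\varepsilon\|u_0\| .$$

*If $u_0\in H^1$, then also $\sup_{t\le T}\|u^\varepsilon(t)-u(t)\|\le C\varepsilon\|u_0\|_{H^1}$. The constant depends only on $N,K,J,k,\rho,\ell,T$.*

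**(c)** *If (M) holds, $M=\mathbb H^N$, $f\in C^1$ and $u_0\in L^2\cap L^\infty$, there are $C,\gamma>0$ such that*

$$\|u^\varepsilon(t)-u(t)\|\le C\varepsilon\,t^{-1/2}e^{-\gamma t}\qquad\text{for all }t>0,\ 0<\varepsilon\le1 .$$

**(d)** *If (M) holds and $f(u_0)$ is visible, then $\liminf_{\varepsilon\to0}\varepsilon^{-1}\|u^\varepsilon-u\|_{L^2((0,T)\times M)}>0$.*

We shall see that $\operatorname{div}X=0$ always. Write $q(a,c)=|f(a)-f(c)|$. For $J=0$, an *entropy solution* of (3) is a bounded $u\in C([0,\infty);L^1)$ with $u(0)=u_0$ and

$$\partial_t|u-c|+\operatorname{div}(q(u,c)X)\le0\quad\text{in distributions, for all }c\in\mathbb R.\tag{4}$$

We use the following linear uniqueness condition.

**(U)** The only $z\in L^\infty(M)$ with $\operatorname{div}(zX)=z$ is $z=0$.

It holds whenever $X\in BV_{\rm loc}$ (Lemma 4), and in particular when $X\in C^1$.

**Theorem 2 (without diffusion).** *Let $J=0$, $f\in C^1$, $u_0\in L^1\cap L^\infty$ and $0<T<\infty$. No curvature assumption is made.*

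**(a)** *Under (U), problem (3) has a unique entropy solution $u$, and $u^\varepsilon\to u$ in $C([0,T];L^p(M))$ for $1\le p<\infty$. If $f(u)=u$, then for every $u_0\in L^2$ the solutions converge in $C([0,T];L^2(M))$ to a weak solution of (3).*

**(b)** *If (M) holds, $X$ is locally Lipschitz, and $u_0\in BV$ has compact support, then*

$$\sup_{t\le T}\|u^\varepsilon(t)-u(t)\|_1\le C\sqrt\varepsilon ,$$

*with $C$ independent of $\varepsilon$.*

**(c)** *If in addition $f(u)=u$ and $u_0$ is a visible indicator function, the supremum in (b) is at least $c\sqrt\varepsilon$ for some $c>0$ and all small $\varepsilon$.*

Thus, under the unchanged hypotheses of [1, Theorem 1.7], the error is $O(\varepsilon)$ in $L^2((0,\infty)\times\mathbb H^N)$. This order is exact unless $u_0$ vanishes wherever $G$ acts. Under the unchanged hypotheses of [1, Theorem 1.5], the convergence is strong, uniform on bounded time intervals, and extends to nonlinear fluxes. Theorem 1 also needs no regularity of $G$, $X$ or $J$, no condition $J(0)>0$, no domination $k\le cJ$, and no bound on the injectivity radius.

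The supply of invariant kernels depends on $M$. On a Cartan–Hadamard manifold, any bounded nonnegative Borel function on the space of oriented geodesics, times a radial profile, gives one. If the geodesic flow is ergodic, then $X=0$.

**Method.** We lift the operators to $SM$, as Sunada [8] did for spherical means. There the geodesic flow is a unitary group commuting with $G$. The estimates needed for Theorem 1 then become inequalities between functions of one real variable.

## 2. Lifting to the unit tangent bundle

Let $\nu$ be the Liouville measure on $SM$, normalized so that each fibre has mass one. Write $\hat w(x,\theta)=w(x)$, and let $\Pi$ be the average over the fibres. These two maps are adjoint contractions on the $L^p$ spaces.

The geodesic flow $\Phi_s$ preserves $\nu$. So $U_sF=F\circ\Phi_s$ is a group of isometries of $L^p(\nu)$, strongly continuous for $p<\infty$. Its generator $Z$ satisfies

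$$Z\hat w=\theta\cdot\nabla w,\qquad Z^2\hat w=\nabla^2w(\theta,\theta),\qquad \Pi Z^2\hat w=\Delta w/N .$$

By Stone's theorem, $Z=iB$ with $B$ self-adjoint on complex $L^2(\nu)$.

We use two standard consequences of completeness (see [9]): $C_c^\infty$ is dense in $W^{1,p}$ for $p<\infty$, and it is a core for $\Delta$ in $L^2$.

Put $g_r(x,\theta)=|\mathbb S^{N-1}|r^{N-1}G(x,r\theta)$. Then $0\le g_r\le\kappa(r)$, and multiplication by $g_r$ commutes with $U_s$. Polar coordinates give

$$
\begin{aligned}
L_\varepsilon w&=\frac1\varepsilon\int_0^\infty\rho(\varepsilon r)\,\Pi[g_r(U_{\varepsilon r}-1)\hat w]\,dr,\\
L_\varepsilon^*w&=\frac1\varepsilon\int_0^\infty\rho(\varepsilon r)\,\Pi[g_r(U_{-\varepsilon r}-1)\hat w]\,dr .
\end{aligned}\tag{5}
$$

Since $\Pi U_s\hat w=\Pi U_{-s}\hat w$, we also have, on $L^2$,

$$D_\varepsilon w=-\Pi\,\sigma_\varepsilon(B)\hat w,\qquad \sigma_\varepsilon(\xi)=\varepsilon^{-2}\int_0^\infty\rho(\varepsilon r)j(r)(1-\cos\varepsilon r\xi)\,dr.\tag{6}$$

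For fixed $\varepsilon$, the operators $L_\varepsilon$, $L_\varepsilon^*$ and $D_\varepsilon=D_\varepsilon^*$ are bounded on every $L^p$ and annihilate constants. Hence $\int L_\varepsilon w=\int D_\varepsilon w=0$ for $w\in L^1$. Equation (2) is a globally Lipschitz ODE in each $L^p$, so it has a unique global solution.

**Incompressibility.** We have $X\cdot\nabla w=-\int_0^\infty r\,\Pi[g_rZ\hat w]\,dr$. The integral $\int g_rU_s\hat w\,d\nu$ does not depend on $s$. Differentiating it at $s=0$ gives $\int X\cdot\nabla w\,d\mu=0$ for all $w\in W^{1,1}$. Thus $\operatorname{div}X=0$.

**Consistency.** For $w\in W^{1,p}$ with $p<\infty$,

$$L_\varepsilon w=\int_0^\infty r\rho(\varepsilon r)\int_0^1\Pi[g_rU_{\varepsilon rs}Z\hat w]\,ds\,dr.\tag{7}$$

So $\|L_\varepsilon w\|_p\le C\|\nabla w\|_p$ and, by dominated convergence, $L_\varepsilon w\to-X\cdot\nabla w$ in $L^p$. Likewise $L_\varepsilon^*w\to X\cdot\nabla w$.

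Also $0\le\sigma_\varepsilon(\xi)\le C\xi^2$ and $\sigma_\varepsilon(\xi)\to NA\xi^2$. So for $w\in C_c^\infty$ we have $D_\varepsilon w\to A\Delta w$ in $L^2$.

**Entropy inequalities.** Let $\eta\in C^1$ be convex and let $h(a)=\int_0^a\eta'f'$. Then

$$h(c)-h(a)-\eta'(a)(f(c)-f(a))=\int_a^c(\eta'(s)-\eta'(a))f'(s)\,ds\ge0 .$$

Hence $\eta'(w)L_\varepsilon f(w)\le L_\varepsilon h(w)$, and similarly $\eta'(w)D_\varepsilon w\le D_\varepsilon\eta(w)$.

Write $\mathcal E_\varepsilon(w)=-\langle D_\varepsilon w,w\rangle$. Taking $\eta(a)=a^2$ and integrating gives, for $w,u_0\in L^2$,

$$\langle L_\varepsilon f(w),w\rangle\le0,\qquad \|u^\varepsilon(t)\|^2+2\int_0^t\mathcal E_\varepsilon(u^\varepsilon)\,ds\le\|u_0\|^2.\tag{8}$$

Taking $\eta(a)=(\pm a-R)_+^2$ with $R\ge0$ gives, for $u_0\in L^2\cap L^\infty$,

$$-\|u_0^-\|_\infty\le u^\varepsilon\le\|u_0^+\|_\infty.\tag{9}$$

## 3. The main estimates

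Define

$$m_\varepsilon(\xi)=\min(|\xi|,1/\varepsilon),\qquad [z]_\varepsilon=\|m_\varepsilon(B)\hat z\| .$$

Since $|e^{i\varepsilon s\xi}-1|\le(2+|s|)\,\varepsilon\, m_\varepsilon(\xi)$, the spectral theorem gives

$$\|(U_{\varepsilon s}-1)\hat z\|\le(2+|s|)\,\varepsilon\,[z]_\varepsilon.\tag{10}$$

**Lemma 3.** *Let $A>0$ and $z\in L^2$. The following hold with constants depending only on $N,J,k,\rho$, and on $K$ in (iv).*

(i) $c[z]_\varepsilon^2\le\mathcal E_\varepsilon(z)\le C[z]_\varepsilon^2$, *and* $[f(z)]_\varepsilon\le C\ell[z]_\varepsilon$.

(ii) $\|L_\varepsilon^*z\|\le C[z]_\varepsilon$.

(iii) *Under (M), for $w\in H^1$,*

$$|\langle L_\varepsilon w+X\cdot\nabla w,z\rangle|+|\langle L^*_\varepsilon w-X\cdot\nabla w,z\rangle|\le C\varepsilon\|\nabla w\|\,(\|z\|+[z]_\varepsilon).$$

(iv) *Under (M) and $\operatorname{Ric}\ge-K$, for $w\in D(\Delta)$,*

$$|\langle(D_\varepsilon-A\Delta)w,z\rangle|\le C\varepsilon\,(\|\Delta w\|+\|\nabla w\|)\,[z]_\varepsilon .$$

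*Proof.* (i) Let $S(y)=\int_0^\infty j(r)(1-\cos ry)\,dr$. This function is continuous, and positive for $y\ne0$. As $y\to0$, $S(y)/y^2\to NA$. As $|y|\to\infty$, $S(y)\to\int j>0$ by the Riemann–Lebesgue lemma. Therefore $S(y)$ is comparable to $\min(y^2,1)$.

By (1) and the bound $1-\cos ry\le2(1+r)^2\min(y^2,1)$,

$$0\le\sigma_\varepsilon(\xi)-\varepsilon^{-2}S(\varepsilon\xi)\le C\varepsilon^2m_\varepsilon(\xi)^2.\tag{11}$$

So $\sigma_\varepsilon$ is comparable to $m_\varepsilon^2$, and (6) gives the first claim. The second follows from the first and the formula

$$\mathcal E_\varepsilon(z)=\frac1{2\varepsilon^2}\int_0^\infty\rho(\varepsilon r)j(r)\|(U_{\varepsilon r}-1)\hat z\|^2dr .$$

(ii) By (5) and (10), $\|L_\varepsilon^*z\|\le[z]_\varepsilon\int(2+r)\kappa\rho\,dr$.

(iii) By (1), replacing $\rho(\varepsilon r)$ by $1$ in (7) changes $\langle L_\varepsilon w,z\rangle$ by at most $C\varepsilon^2\|\nabla w\|\|z\|$. After this replacement, $\langle L_\varepsilon w+X\cdot\nabla w,z\rangle$ becomes

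$$\int_0^\infty r\int_0^1\langle g_rZ\hat w,(U_{-\varepsilon rs}-1)\hat z\rangle\,ds\,dr .$$

By (10), its absolute value is at most $\varepsilon\|\nabla w\|[z]_\varepsilon\int r(2+r)\kappa\,dr$. The adjoint is treated in the same way.

(iv) We have $0\le y^2/2-1+\cos y\le y^2\min(1,|y|)$. With (M), this gives

$$0\le NA\xi^2-\varepsilon^{-2}S(\varepsilon\xi)\le C\varepsilon\xi^2m_\varepsilon(\xi).$$

Together with (11),

$$|\sigma_\varepsilon(\xi)-NA\xi^2|\le C\varepsilon(\xi^2+|\xi|)\,m_\varepsilon(\xi).\tag{12}$$

For $w\in C_c^\infty$, the spectral theorem now gives

$$|\langle(D_\varepsilon-A\Delta)w,z\rangle|=|\langle(\sigma_\varepsilon(B)-NAB^2)\hat w,\hat z\rangle|\le C\varepsilon(\|B^2\hat w\|+\|B\hat w\|)[z]_\varepsilon .$$

Here $\|B\hat w\|\le\|\nabla w\|$. By the integrated Bochner formula,

$$\|B^2\hat w\|^2\le\|\nabla^2w\|^2\le\|\Delta w\|^2+K\|\nabla w\|^2 .$$

The estimate extends to $D(\Delta)$ because $C_c^\infty$ is a core. ∎

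## 4. Proof of Theorem 1

### 4.1 The local problem

We have $\|e^{tA\Delta}\operatorname{div}\|_{L^2\to L^2}\le(At)^{-1/2}$. So the Duhamel map for (3) is a contraction on $C([0,\tau];L^2)$, for some $\tau>0$ independent of $u_0$. With linear parabolic theory, this gives a unique global weak solution. It lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and has $\partial_tu\in L^2(0,T;H^{-1})$. It depends Lipschitz continuously on $u_0\in L^2$.

Since $\operatorname{div}X=0$, the convection term equals $X\cdot\nabla f(u)$, which lies in $L^2(0,T;L^2)$. Maximal $L^2$ regularity for the self-adjoint operator $\Delta$ gives

$$u\in H^1(\tau,T;L^2)\cap L^2(\tau,T;D(\Delta))$$

for every $\tau>0$, and for $\tau=0$ if $u_0\in H^1$.

Now test (3) with $u$ and with $-\Delta u$. In the first test the convection term drops out, because $u\nabla f(u)$ is the gradient of a $W^{1,1}$ function. We get

$$\frac d{dt}\|u\|^2=-2A\|\nabla u\|^2,\qquad \frac d{dt}\|\nabla u\|^2+A\|\Delta u\|^2\le C\|\nabla u\|^2.\tag{13}$$

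Put $\mathcal N(t)=\|\nabla u\|^2+\|\Delta u\|^2$. Integrating (13), with and without a factor $t$ in the second inequality, gives

$$\int_0^Tt\,\mathcal N\,dt\le C\|u_0\|^2,\qquad\int_0^T\mathcal N\,dt\le C\|u_0\|_{H^1}^2.\tag{14}$$

### 4.2 Proof of (a)

Let $e$ be the difference of two solutions of (2). By Lemma 3(i) and (ii),

$$\tfrac12\tfrac d{dt}\|e\|^2+c[e]_\varepsilon^2\le C\|e\|[e]_\varepsilon .$$

So the solution maps $L^2\to C([0,T];L^2)$ are Lipschitz uniformly in $\varepsilon$. We may therefore assume $u_0\in H^1$.

For $w\in H^1(0,T;L^2)$, put $e=u^\varepsilon-w$ and $R_\varepsilon=\partial_tw-D_\varepsilon w-L_\varepsilon f(u)$. Then

$$\tfrac12\tfrac d{dt}\|e\|^2+\mathcal E_\varepsilon(e)=\langle f(u^\varepsilon)-f(u),L_\varepsilon^*e\rangle-\langle R_\varepsilon,e\rangle.\tag{15}$$

The first term on the right is at most $C(\|e\|+\|w-u\|)[e]_\varepsilon$. By the inequalities of Young and Gronwall,

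$$\sup_{t\le T}\|e\|^2\le C\|u_0-w(0)\|^2+C\int_0^T\big(\|w-u\|^2+\|R_\varepsilon\|^2\big)dt .$$

Let $\mathcal Y=H^1(0,T;L^2)\cap L^2(0,T;D(\Delta))$, which embeds in $C([0,T];L^2)$. Finite sums $w=\sum a_i(t)w_i(x)$, with $a_i$ smooth and $w_i\in C_c^\infty$, are dense in $\mathcal Y$. For such $w$, consistency gives $R_\varepsilon\to(\partial_t-A\Delta)(w-u)$ in $L^2(0,T;L^2)$. Hence

$$\limsup_{\varepsilon\to0}\,\sup_{t\le T}\|u^\varepsilon-u\|\le C\|w-u\|_{\mathcal Y}.$$

The right side can be made arbitrarily small, which proves (a). In particular, $u$ satisfies (9) when $u_0$ is bounded.

### 4.3 Proof of (b)

We combine a negative-norm estimate with a time-weighted energy estimate, as in the finite element theory for nonsmooth data [10]. From now on $e=u^\varepsilon-u$. For $\varphi\in D(\Delta)$,

$$
\begin{aligned}
\langle\partial_te,\varphi\rangle={}&\langle e,A\Delta\varphi\rangle+\langle f(u^\varepsilon)-f(u),X\cdot\nabla\varphi\rangle\\
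&+\langle u^\varepsilon,(D_\varepsilon-A\Delta)\varphi\rangle+\langle f(u^\varepsilon),L_\varepsilon^*\varphi-X\cdot\nabla\varphi\rangle .
\end{aligned}\tag{16}
$$

Take $\varphi=(1-A\Delta)^{-1}e$, and put $n=\langle e,\varphi\rangle=\|\varphi\|^2+A\|\nabla\varphi\|^2$. Then

$$n'=2\langle\partial_te,\varphi\rangle,\qquad\langle e,A\Delta\varphi\rangle=n-\|e\|^2,\qquad\|\Delta\varphi\|+\|\nabla\varphi\|\le C\|e\| .$$

Lemma 3(i), (iii) and (iv) give

$$\tfrac12n'+\|e\|^2\le n+C\|e\|\sqrt n+C\varepsilon\|e\|\,(\|u^\varepsilon\|+[u^\varepsilon]_\varepsilon).$$

Hence $n'+\|e\|^2\le Cn+C\varepsilon^2(\|u^\varepsilon\|^2+\mathcal E_\varepsilon(u^\varepsilon))$. Since $n(0)=0$, Gronwall's inequality and (8) yield

$$\int_0^T\|e\|^2dt\le C\varepsilon^2\|u_0\|^2.\tag{17}$$

Next use (15) with $w=u$, for $t>0$. In this case

$$-R_\varepsilon=(D_\varepsilon-A\Delta)u+\big(L_\varepsilon f(u)+X\cdot\nabla f(u)\big).$$

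By Lemma 3(iii) and (iv),

$$|\langle R_\varepsilon,e\rangle|\le C\varepsilon\,\mathcal N^{1/2}(\|e\|+[e]_\varepsilon).\tag{18}$$

After absorbing $[e]_\varepsilon$, we obtain

$$\tfrac d{dt}\|e\|^2\le C\|e\|^2+C\varepsilon^2\mathcal N .$$

Multiply by $t$, integrate, and use (14) and (17). This gives $t\|e(t)\|^2\le C\varepsilon^2\|u_0\|^2$. For $u_0\in H^1$, integrate without the factor $t$. This proves (b).

### 4.4 Proof of (c)

On $\mathbb H^N$ we have the spectral gap $\|w\|\le\frac2{N-1}\|\nabla w\|$. We also have Nash's inequality

$$\|w\|^{2+4/N}\le C\|\nabla w\|^2\|w\|_1^{4/N},$$

a consequence of the Sobolev inequality $\|w\|_{N/(N-1)}\le C\|\nabla w\|_1$ [11].

*A non-local spectral gap.* Given $z\in L^2$, let $w=(-A\Delta)^{-1}z$, so that $\|\Delta w\|+\|\nabla w\|\le C\|z\|$. Note that $[w]_\varepsilon\le\|\nabla w\|$. By Lemma 3(i) and (iv),

$$\|z\|^2=-\langle D_\varepsilon w,z\rangle+\langle(D_\varepsilon-A\Delta)w,z\rangle\le C\|z\|[z]_\varepsilon .$$

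Thus

$$\|z\|\le C[z]_\varepsilon\qquad(0<\varepsilon\le1).\tag{19}$$

*Decay of $u$.* We use Nash's argument [12]. For $p\ge2$, incompressibility gives

$$\tfrac d{dt}\|u\|_{2p}^{2p}\le-2A\big\|\nabla|u|^p\big\|^2,$$

and $\|u\|_p$ is nonincreasing. Nash's inequality for $|u|^p$ then yields

$$\|u(s+\tau)\|_{2p}\le(C/\tau)^{N/(4p)}\|u(s)\|_p .$$

Iterating with $p=2^i$ and $\tau=2^{-i}t$, for $i\ge1$, gives $\|u(t)\|_\infty\le Ct^{-N/4}\|u_0\|$.

For small $\alpha>0$, the spectral gap and (13) give $(e^{\alpha t}\|u\|^2)'\le-Ae^{\alpha t}\|\nabla u\|^2$. Multiplying the second inequality in (13) by $\min(t,1)e^{\alpha t}$ and integrating, we find

$$\int_1^\infty e^{\alpha t}\mathcal N\,dt<\infty.\tag{20}$$

*Large times.* Let $\varpi$ be the modulus of continuity of $f'$ on $[-3\|u_0\|_\infty,3\|u_0\|_\infty]$. Then

$$|f(u+e)-f(u)-f(e)|=\Big|\int_0^e\big(f'(u+s)-f'(s)\big)ds\Big|\le\varpi(\|u\|_\infty)|e| .$$

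By (8), $\langle f(e),L_\varepsilon^*e\rangle\le0$. So Lemma 3(ii) and (19) give

$$\langle f(u^\varepsilon)-f(u),L_\varepsilon^*e\rangle\le C\varpi(\|u(t)\|_\infty)[e]_\varepsilon^2 .$$

There is $t_0\ge1$, independent of $\varepsilon$, such that this is at most $\frac12\mathcal E_\varepsilon(e)$ for $t\ge t_0$. After decreasing $\alpha$, we get from (15), (18) and (19)

$$\tfrac d{dt}\|e\|^2+\alpha\|e\|^2\le C\varepsilon^2\mathcal N\qquad(t\ge t_0).$$

By (20), and by (b) on $[0,t_0]$, we have $\|e(t)\|^2\le C\varepsilon^2\exp(-\alpha t)$ for $t\ge t_0$. Together with (b), this proves (c) with $\gamma=\alpha/4$.

### 4.5 Proof of (d)

Suppose that $e/\varepsilon\to0$ in $L^2((0,T)\times M)$ along a sequence $\varepsilon\to0$. Take $\varphi\in C_c^\infty((0,T)\times M)$ in (16), integrate in time, and divide by $\varepsilon$. The left side and the first two terms on the right tend to zero.

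The third term also tends to zero. Indeed, by (12), the function $\varepsilon^{-1}(\sigma_\varepsilon(\xi)-NA\xi^2)$ is bounded by $C(\xi^2+|\xi|^3)$. It tends to zero pointwise, by (11), (M) and the bound $y^2/2-1+\cos y\le\min(|y|^3,y^4)$. Since $\hat\varphi\in L^2(0,T;D(B^3))$, dominated convergence applies.

For the fourth term, note that $b=\frac12\int r^2g_r\,dr$ is bounded and flow invariant. Taylor's formula in (5), with (1), gives

$$\varepsilon^{-1}(L_\varepsilon^*\varphi-X\cdot\nabla\varphi)\to\Pi[bZ^2\hat\varphi]\quad\text{in }L^2((0,T)\times M).$$

Since $Z$ is skew-adjoint and commutes with $b$, we conclude that

$$\int_0^T\big\langle bZ\widehat{f(u)},Z\hat\varphi\big\rangle\,dt=0 .$$

By density we may take $\varphi=f(u)\in L^2(0,T;H^1)$. Then $Z\big(b\widehat{f(u(t))}\big)=0$ for a.e. $t$, so $b\widehat{f(u(t))}$ is flow invariant. Letting $t\to0$ contradicts the visibility of $f(u_0)$. ∎

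## 5. Proof of Theorem 2(a)

Every point of $M$ has a *volume-preserving chart*: in any chart, replace $x_1$ by a primitive in $x_1$ of the volume density. In such a chart $\mu$ is Lebesgue measure and the divergence is the Euclidean one.

**Lemma 4.** *If $X\in BV_{\rm loc}$, then (U) holds.*

*Proof.* Ambrosio's renormalization theorem [13] states the following. If $X\in BV_{\rm loc}$ is divergence free and $\zeta\in L^\infty_{\rm loc}$ solves $\partial_t\zeta=\operatorname{div}(\zeta X)$, then so does $\beta(\zeta)$ for every $\beta\in C^1$. The statement is local, so it holds on $M$ by means of volume-preserving charts.

Let $z\in L^\infty$ satisfy $\operatorname{div}(zX)=z$. Apply the theorem on $\mathbb R\times M$ to $\zeta=e^tz$ and $\beta(a)=(|a|-\|z\|_\infty)_+^2$. Note that $\beta(\zeta)=0$ for $t\le0$.

Fix $o\in M$ and test with $\psi=(R-d(o,x)-\|X\|_\infty t)_+$. This shows that $\int\beta(\zeta)\psi\,d\mu$ is nonincreasing. Since $R$ is arbitrary, $\beta(\zeta)=0$. Thus $e^t|z|\le\|z\|_\infty$ for all $t$, and $z=0$. ∎

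We now work in $L^1(M)$. A possibly multivalued operator $\mathcal A$ is *accretive* if $(1+\lambda\mathcal A)^{-1}$ is nonexpansive for all $\lambda>0$. It is *m-accretive* if, moreover, $1+\mathcal A$ is onto. If $\mathcal A$ is closed and accretive, the range of $1+\mathcal A$ is closed.

We use three classical facts about densely defined m-accretive operators.

* **Generation** [14]. The operator $-\mathcal A$ generates a contraction semigroup $\mathcal S(t)$.
* **Convergence** [15]. Suppose each $(w,y)\in\mathcal A$ is a limit of pairs $(w_\varepsilon,y_\varepsilon)\in\mathcal A_\varepsilon$. Then $\mathcal S_\varepsilon(t)u_0\to\mathcal S(t)u_0$, locally uniformly in $t$.
* **Uniqueness** [16]. The orbit $\mathcal S(t)u_0$ is the only continuous $u$ with $u(0)=u_0$ such that, for all $(w,y)\in\mathcal A$ and $0\le s\le t$,

$$\|u(t)-w\|_1\le\|u(s)-w\|_1+\int_s^t(u(\tau)-w,-y)_+\,d\tau.\tag{21}$$

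Here $(a,y)_+=\inf_{\lambda>0}\lambda^{-1}(\|a+\lambda y\|_1-\|a\|_1)$. This bracket is upper semicontinuous, and $\int\operatorname{sgn}(a)\,y\le(a,y)_+\le\|y\|_1$.

Composing a linear accretive operator with a monotone function, as we do below, goes back to Brezis and Strauss [17].

**Step 1: the operators.** Since $f$ is nondecreasing,

$$\operatorname{sgn}(w-z)\,L_\varepsilon(f(w)-f(z))\le L_\varepsilon|f(w)-f(z)|.\tag{22}$$

Integrating shows that $\mathcal A_\varepsilon w=-L_\varepsilon f(w)$ is accretive. It is everywhere defined and Lipschitz, hence m-accretive, and its semigroup solves (2).

Let $\mathcal A$ be the closure in $L^1\times L^1$ of $\{(w,X\cdot\nabla f(w)):w\in C_c^1\}$. By consistency, each element of $\mathcal A$ is a limit of elements of $\mathcal A_\varepsilon$. In particular, $\mathcal A$ is accretive.

**Step 2: the linear case.** Let $P$ denote the operator $\mathcal A$ for $f=\mathrm{id}$. It is linear and single-valued, since $Pw=\operatorname{div}(wX)$ in distributions. If $z\in L^\infty$ annihilates the range of $1+P$, then $\operatorname{div}(zX)=z$, so $z=0$ by (U). Thus $P$ is m-accretive, and $\|(\lambda+P)^{-1}\|_{L^1\to L^1}\le1/\lambda$ for $\lambda>0$.

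Let $h\in C^1$ have bounded derivative and $h(0)=0$. If $w_n\in C_c^1$ tend to $w$ in the graph norm of $P$, then $h(w_n)\to h(w)$ and $h'(w_n)Pw_n\to h'(w)Pw$ in $L^1$. Therefore, for $w\in D(P)$,

$$h(w)\in D(P),\qquad Ph(w)=h'(w)Pw,\qquad (w,Pf(w))\in\mathcal A .$$

Also $\int Ph(w)=0$. Taking $h'(a)=\tanh(na)$ and letting $n\to\infty$ gives

$$\int\operatorname{sgn}(w)\,Pw=0.\tag{23}$$

**Step 3: $\mathcal A$ is m-accretive.** Fix $a\in C_c^1$ and $\delta>0$. Let $f_\delta=f+\delta\,\mathrm{id}$ and $\beta=f_\delta^{-1}$. The map

$$y\mapsto(\delta^{-1}+P)^{-1}\big(a+\delta^{-1}y-\beta(y)\big)$$

is a contraction of $L^1$ with constant $\ell/(\ell+\delta)$. Let $y\in D(P)$ be its fixed point. Then $w=\beta(y)\in D(P)$ satisfies $w+Pf_\delta(w)=a$.

The function $p=a-w=f_\delta'(w)Pw$ lies in $D(P)$ and has the same sign as $Pw$. By (23),

$$\|Pw\|_1=\int\operatorname{sgn}(p)(Pa-Pp)\le\|Pa\|_1 .$$

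Hence $\|w+Pf(w)-a\|_1=\delta\|Pw\|_1\le\delta\|Pa\|_1$. So the closed range of $1+\mathcal A$ is dense, and $\mathcal A$ is m-accretive.

**Step 4: convergence.** The convergence theorem gives $u^\varepsilon\to u:=\mathcal S(\cdot)u_0$ in $C([0,T];L^1)$. By (9), the convergence holds in $C([0,T];L^p)$ for all $p<\infty$. By (22) with $z=c$,

$$\partial_t|u^\varepsilon-c|\le L_\varepsilon q(u^\varepsilon,c).\tag{24}$$

For test functions, $L_\varepsilon^*\varphi\to X\cdot\nabla\varphi$ in $L^1$. So $u$ satisfies (4).

For $f=\mathrm{id}$, the solution operators are linear contractions of $L^2$ by (8). The statement for $u_0\in L^2$ follows by density and consistency.

**Step 5: uniqueness.** We use a device from the theory of dissipative solutions [18]. Let $u$ be any entropy solution, let $w\in C_c^1(M)$, and let $\omega_\delta$ be an even mollifier on $\mathbb R$. Test (4) with $\varphi(t,x)\,\omega_\delta(c-w(x))$, where $\varphi\ge0$, and integrate in $c$. As $\delta\to0$,

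$$\int q(u,c)\,\omega_\delta'(c-w)\,dc=\int\operatorname{sgn}(u-c)f'(c)\,\omega_\delta(c-w)\,dc\to\operatorname{sgn}(u-w)f'(w)$$

pointwise and boundedly, with $\operatorname{sgn}0=0$. We obtain

$$\partial_t|u-w|+\operatorname{div}(q(u,w)X)\le-\operatorname{sgn}(u-w)\,X\cdot\nabla f(w).$$

Integrate against cutoffs that increase to $1$ and whose gradients tend uniformly to $0$. This gives (21) for the pair $(w,X\cdot\nabla f(w))$. By upper semicontinuity and Fatou's lemma, (21) holds on all of $\mathcal A$. Hence $u=\mathcal S(\cdot)u_0$. ∎

## 6. The inviscid rate

### 6.1 Proof of Theorem 2(b)

We adapt the doubling method of Kruzhkov [19] and Kuznetsov [20]. Constants may depend on $u_0$, $T$, the kernels, $\ell$, and on the metric and $X$ near a fixed compact set. Since $\|u^\varepsilon-u\|_1\le2\|u_0\|_1$, it suffices to treat small $\varepsilon$.

Test (4), for $c=0$, with $\min\{1,(d(x,\operatorname{supp}u_0)-\ell\|X\|_\infty t)_+\}$. This shows that $u(t)$ is supported in a fixed compact set $E$ for $t\le T$.

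For $w\in L^1$ supported in $E$ and small $r$, put

$$I_r(w)=r^{-N}\iint_{d(x,y)<r}|w(x)-w(y)|\,d\mu(x)\,d\mu(y).$$

Then

$$I_r(w)\le Cr\,TV(w),\qquad TV(w)\le C\|w\|_1+C\liminf_{r\to0}\frac{I_r(w)}r,\qquad I_r(w)\le CI_{3r/4}(w).\tag{25}$$

The first two are the usual translation and mollification estimates for $BV$, applied in charts. For the third, note that $B(x,3r/4)\cap B(y,3r/4)$ contains a ball of radius $r/4$ when $d(x,y)<r$. Average the inequality $|w(x)-w(y)|\le|w(x)-w(z)|+|w(z)-w(y)|$ over $z$ in this intersection, and integrate.

**The test function.** Choose finitely many volume-preserving charts $\chi_i$, $i\ge1$, and nonnegative $\psi_i\in C_c^\infty$ supported in their domains. We require $\psi_0:=1-\sum_{i\ge1}\psi_i$ to be nonnegative and to vanish within distance $1$ of $E$. With $\omega_\delta$ the standard mollifier on $\mathbb R^N$, define for small $\delta$

$$\phi(x,y)=\sum_{i\ge1}\psi_i(x)\,\omega_\delta(\chi_i(x)-\chi_i(y)).$$

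This function is supported in a fixed compact set, and $\int\phi(x,y)\,d\mu(y)=1-\psi_0(x)$. For some $\Lambda\ge1$, it vanishes unless $d(x,y)<\Lambda\delta$, and it is at least $c\delta^{-N}$ when $d(x,y)<\delta/\Lambda$ and $d(x,E)<1$. Moreover,

$$\phi+\delta|\nabla_x\phi|+\delta^2|\nabla_x^2\phi|+|X(x)\cdot\nabla_x\phi+X(y)\cdot\nabla_y\phi|\le C\delta^{-N}.\tag{26}$$

The last bound holds because, in each chart, $\nabla\omega_\delta$ is multiplied by $X(x)-X(y)=O(\delta)$.

**The doubling inequality.** We allow $\varepsilon=0$, with $u^0=u$ and $L_0^*=X\cdot\nabla$. Put

$$Q_\varepsilon(t)=\int\psi_0|u^\varepsilon(t)|+\iint\phi(x,y)\,|u^\varepsilon(t,x)-u(t,y)| .$$

Since $\psi_0u=0$,

$$\big|Q_\varepsilon-\|u^\varepsilon-u\|_1\big|\le CI_{\Lambda\delta}(u),\qquad Q_\varepsilon(0)\le C\delta.\tag{27}$$

Let $\Gamma_\varepsilon=L^*_{\varepsilon}\phi+X(y)\cdot\nabla_y\phi$, where $L_\varepsilon^*$ acts in $x$.

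Use (24), or (4) if $\varepsilon=0$, with $c=u(s,y)$. Use (4) in the variables $(s,y)$ with $c=u^\varepsilon(t,x)$. Test both with $\phi(x,y)$ times a mollifier in $t-s$ and a time cutoff, and add. Both solutions are bounded and continuous in $L^1$, so we may let the time mollifier tend to a Dirac mass. Finally, add the inequality for $u^\varepsilon$ with $c=0$, tested with $\psi_0$. In the sense of distributions in $t$, the result is

$$Q_\varepsilon'\le\int q(u^\varepsilon,0)\,L_\varepsilon^*\psi_0+\iint q(u^\varepsilon(x),u(y))\,\Gamma_\varepsilon(x,y).$$

Since $\operatorname{div}X=0$, we have $\int\Gamma_\varepsilon\,d\mu(y)=-L_\varepsilon^*\psi_0$. We may therefore subtract $q(u^\varepsilon(x),u(x))$ from both occurrences of $q$ without changing the right side. This gives

$$Q_\varepsilon'\le\ell\int|u|\,|L_\varepsilon^*\psi_0|+\ell\iint|u(x)-u(y)|\,|\Gamma_\varepsilon|.\tag{28}$$

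**A $BV$ bound for $u$.** Take $\varepsilon=0$. The first term in (28) vanishes. By (26), (25) and the lower bound for $\phi$,

$$Q_0'\le CI_{\Lambda\delta}(u)\le CI_{\delta/\Lambda}(u)\le CQ_0 .$$

Gronwall's inequality and (25) then give, for $t\le T$ and all small $\delta$,

$$I_{\Lambda\delta}(u(t))\le C\delta,\qquad TV(u(t))\le C,\qquad\|(U_s-1)\hat u(t)\|_1\le C|s|.\tag{29}$$

The last bound follows by approximation from $\|(U_s-1)\hat w\|_1\le|s|\,\|\nabla w\|_1$.

**The error.** Now let $\varepsilon>0$. By Taylor's formula in (5) and by (1), every smooth $w$ that is constant outside a compact set satisfies

$$|L_\varepsilon^*w-X\cdot\nabla w|\le C\varepsilon^2|\nabla w|+\varepsilon\int_0^\infty r^2\kappa(r)\rho(r)\int_0^1\Pi\,U_{-\varepsilon rs}\widehat{|\nabla^2w|}\,ds\,dr.\tag{30}$$

In particular, $|L_\varepsilon^*\psi_0|\le C\varepsilon$ on $E$.

Apply (30) to $w=\phi(\cdot,y)$. To handle the Hessian term, put $z=\exp_x(-\varepsilon rs\theta)$ and use

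$$|u(x)-u(y)|\le|u(x)-u(z)|+|u(z)-u(y)| .$$

The map $(x,\theta)\mapsto z$ sends $\nu$ to $\mu$. So (26) and (29) give

$$\int_{SM}\int_M|u(x)-u(y)|\,|\nabla_x^2\phi|(z,y)\,d\mu(y)\,d\nu\le C\delta^{-2}(\varepsilon r+\delta).$$

By (26) and (29), the remaining parts of $\Gamma_\varepsilon$ contribute at most $C(\delta+\varepsilon^2)$ to (28). Using (M), we obtain

$$Q_\varepsilon'\le C\big(\varepsilon+\delta+\varepsilon/\delta+\varepsilon^2/\delta^2\big).$$

Choose $\delta=\sqrt\varepsilon$ and use (27) and (29). This proves (b). ∎

### 6.2 Proof of Theorem 2(c)

The field $X$ is bounded, locally Lipschitz and divergence free, so it has a complete volume-preserving flow $\Psi_t$. The entropy solution is $u(t)=u_0\circ\Psi_{-t}$, which is an indicator function. By (9), $0\le u^\varepsilon\le1$. Put

$$\Theta=\sup_{t\le T}\|u^\varepsilon-u\|_1,\qquad W_h(w)=\int_0^\infty\!\!\int_{SM}g_r\,|(U_{hr}-1)\hat w|^2d\nu\,dr,\qquad V(h)=\int_0^TW_h(u(t))\,dt .$$

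For integers $n\ge1$, telescoping and the invariance of $g_r$ give $W_{nh}(w)\le n^2W_h(w)$. For indicator functions the square equals the absolute value, so $V(nh)\le nV(h)$.

The function $W_h(u(t))$ is continuous in $(h,t)$. Suppose $V$ vanished for all $h>0$. Then $W_h(u_0)=0$ for all $h>0$, so $g_r\hat u_0$ would be flow invariant for a.e. $r$. The same would hold for $b\hat u_0$, contrary to visibility.

Hence $V\ge c_0>0$ on some interval $[h_0,h_1]$ with $0<h_0<h_1$. Every small $h>0$ has a multiple in this interval. Therefore

$$V(h)\ge c_0h/h_1\quad\text{for small }h>0.\tag{31}$$

By (5), $-2\langle L_\varepsilon w,w\rangle\ge\varepsilon^{-1}W_\varepsilon(w)$. Mass is conserved, so $\int u^\varepsilon(T)=\int u_0=\|u_0\|^2$. Consequently

$$\frac1\varepsilon\int_0^TW_\varepsilon(u^\varepsilon)\,dt\le\|u_0\|^2-\|u^\varepsilon(T)\|^2=\int u^\varepsilon(T)\big(1-u^\varepsilon(T)\big)\le\Theta .$$

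The last step uses that $u(T)$ takes only the values $0$ and $1$.

Also $W_h(u)\le2W_h(u^\varepsilon)+C\|u^\varepsilon-u\|^2$, and $\|u^\varepsilon-u\|^2\le\Theta$. Hence

$$V(n\varepsilon)\le(2n^2\varepsilon+C)\,\Theta .$$

Take $n=\lceil\varepsilon^{-1/2}\rceil$ and use (31). This gives $\Theta\ge c\sqrt\varepsilon$. ∎
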